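\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbf{A}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{A Short Proof of Rational Decay for a Structural Acoustics PDE Model
with Thermal Dissipation Only}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a wave equation in a three dimensional chamber $\Omega$, coupled on a
flat wall $\Gamma_0$ to a thermoelastic plate. The remaining wall $\Gamma_1$ is
hard, and heat conduction in the plate is the only source of dissipation. Avalos
and Geredeli showed that the generator of this system has no imaginary spectrum
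and that, under two geometric assumptions on $\Gamma_1$, its resolvent is
$\mathcal{O}(|\beta|^{8})$ at $i\beta$. Their argument relies on a microlocal trace
estimate. We give a short, self-contained proof, which uses one Rellich identity
for the wave and one mollified test function for the plate. It yields the stronger
bound $\mathcal{O}(|\beta|^{4})$, so that classical solutions decay like $t^{-1/4}$
rather than $t^{-1/8}$. It also allows the two walls to meet along an edge, which
the geometric assumptions in fact force them to do.
\end{abstract}

\section{Introduction}

\subsection{Opening Remark}

When the flexible wall of an acoustic chamber conducts heat, the sound inside is
damped indirectly: the pressure moves the wall, the motion changes the temperature,
and the temperature diffuses. Avalos and Geredeli \cite[Theorem 4]{AG} quantified
this effect by a polynomial bound on the resolvent of the coupled system. Our
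purpose is to prove their theorem by elementary means. The main point is that, for
a suitable explicit multiplier, the tangential derivative of the wave on the
flexible wall enters the Rellich identity with a favourable sign. No separate
estimate of that derivative is then required.

\subsection{PDE Model}

Let $\Omega\subset\R^3$ be a bounded connected open set with Lipschitz (for
instance, $C^2$) boundary $\Gamma=\overline{\Gamma}_0\cup\overline{\Gamma}_1$, where
$\Gamma_0$ and $\Gamma_1$ are disjoint, nonempty and relatively open. The wall
$\Gamma_0$ is flat. We choose coordinates in which it is a Lipschitz domain of the
plane $\{x_3=0\}$, and in which the outer normal $\nu$ of $\Omega$ equals
$\nu_0=-e_3$ on $\Gamma_0$. The acoustic potential $z$, the plate displacement $w$
and the temperature $\theta$ satisfy, for $t>0$,
\begin{align}
&\left\{
\begin{array}{ll}
z_{tt}=\Delta z-z & \text{in }\Omega,\\
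\partial_\nu z=0 & \text{on }\Gamma_1,\\
\partial_\nu z=w_t & \text{on }\Gamma_0,
\end{array}\right. \label{wave}\\[1ex]
&\left\{
\begin{array}{ll}
w_{tt}-\gamma\Delta w_{tt}+\Delta^2w+\alpha\Delta\theta+z_t=0 & \text{in }\Gamma_0,\\
\theta_t-\Delta\theta+\theta-\alpha\Delta w_t=0 & \text{in }\Gamma_0,\\
w=\Delta w+(1-\mu)B_1w+\alpha\theta=\partial_\nu\theta+\lambda\theta=0
& \text{on }\partial\Gamma_0.
\end{array}\right. \label{plate}
\end{align}
Here $\alpha>0$, $0\le\gamma\le1$, $\lambda\ge0$ and $0<\mu<1$. In the last line
$\nu=(\nu_1,\nu_2)$ is the normal to $\partial\Gamma_0$ within the plane, and
$B_1w=2\nu_1\nu_2\partial_{12}w-\nu_1^2\partial_{22}w-\nu_2^2\partial_{11}w$.

\subsection{Notation}

We write $(\cdot,\cdot)_D$ and $\|\cdot\|_D$ for the inner product and norm of
$L^2(D)$, and $(\cdot,\cdot)_{j,D}$ and $\|\cdot\|_{j,D}$ for those of $H^j(D)$.
For $D=\Gamma_0$ we usually abbreviate to $(\cdot,\cdot)$, $\|\cdot\|$ and
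$\|\cdot\|_j$. A function on $\Omega$ and its trace are denoted by the same letter.
Constants $C$ depend only on the geometry and on the physical parameters.

\section{Abstract Setup}

Let $V=H^2(\Gamma_0)\cap H^1_0(\Gamma_0)$. Let $H^1_{0,\gamma}$ be
$H^1_0(\Gamma_0)$ if $\gamma>0$, and $L^2(\Gamma_0)$ if $\gamma=0$. The forms
\begin{align*}
a(w,\phi)&=\mu(\Delta w,\Delta\phi)+(1-\mu)(D^2w,D^2\phi),\\
(w,\phi)_\gamma&=(w,\phi)+\gamma(\nabla w,\nabla\phi),\\
b(\theta,\eta)&=(\nabla\theta,\nabla\eta)+(\theta,\eta)
+\lambda(\theta,\eta)_{\partial\Gamma_0}
\end{align*}
are inner products on $V$, $H^1_{0,\gamma}$ and $H^1(\Gamma_0)$ respectively,
equivalent to the usual ones. The energy space is
\[
\HH=H^1(\Omega)\times L^2(\Omega)\times V\times H^1_{0,\gamma}\times L^2(\Gamma_0),
\]
where $V$ carries $a$ and $H^1_{0,\gamma}$ carries $(\cdot,\cdot)_\gamma$.

We describe the generator $\A$ of \eqref{wave}--\eqref{plate} variationally. For
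$\beta\in\R$ and $\Phi^*=[z_1^*,z_2^*,w_1^*,w_2^*,\theta^*]\in\HH$, the equation
$(i\beta-\A)\Phi=\Phi^*$ means that
\[
\Phi=[z_1,z_2,w_1,w_2,\theta]\in\mathbf{V}:=
H^1(\Omega)\times H^1(\Omega)\times V\times V\times H^1(\Gamma_0)
\]
and that, for all $\psi\in H^1(\Omega)$, $\phi\in V$ and $\eta\in H^1(\Gamma_0)$,
\begin{gather}
z_2=i\beta z_1-z_1^*,\qquad w_2=i\beta w_1-w_1^*,\label{r1}\\
(z_1,\psi)_{1,\Omega}+i\beta(z_2,\psi)_\Omega-(w_2,\psi)=(z_2^*,\psi)_\Omega,
\label{r2}\\
a(w_1,\phi)+i\beta(w_2,\phi)_\gamma+\alpha(\theta,\Delta\phi)+(z_2,\phi)
=(w_2^*,\phi)_\gamma,\label{r3}\\
b(\theta,\eta)+i\beta(\theta,\eta)-\alpha(\Delta w_2,\eta)=(\theta^*,\eta).
\label{r4}
\end{gather}
The case $\beta=0$ defines $\A$ and $D(\A)$. These identities are the weak form of
\eqref{wave}--\eqref{plate}: by Green's formula, the boundary conditions in
\eqref{plate} give
$(\Delta^2w+\alpha\Delta\theta,\phi)=a(w,\phi)+\alpha(\theta,\Delta\phi)$ for
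$\phi\in V$. Thus $\A$ is the operator of \cite{AG}. (The factor $H_0^2(\Gamma_0)$
printed in the energy space of \cite{AG} is to be read as $V$, in accordance with
the boundary conditions.)

\begin{theorem}\label{WP}
The operator $\A$ has a compact inverse, generates a contraction semigroup on
$\HH$, and satisfies
\begin{equation}\label{diss}
\Rea(\A\Phi,\Phi)_\HH=-b(\theta,\theta)\qquad\text{for }\Phi\in D(\A).
\end{equation}
\end{theorem}
\textbf{Proof of Theorem \ref{WP}:} Let $\beta=0$. Take $\psi=z_2$, $\phi=w_2$,
$\eta=\theta$ and add. The coupling terms cancel in the real part, which leaves
\eqref{diss}.

The system is triangular: \eqref{r1} gives $z_2$ and $w_2$, and the Riesz theorem
then gives $z_1$ from \eqref{r2}, $\theta$ from \eqref{r4}, and $w_1$ from
\eqref{r3}. So $\A^{-1}$ exists and is bounded from $\HH$ to $\mathbf{V}$. The
Lumer--Phillips theorem now provides the semigroup.

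Finally, let $\Phi^*\rightharpoonup0$ in $\HH$ along a sequence, so that
$\Phi\rightharpoonup0$ in $\mathbf{V}$. By compactness of the Sobolev embeddings,
$z_1,z_2\to0$ in $L^2(\Omega)$, $w_1,w_2\to0$ in $H^1(\Gamma_0)$, and $\theta\to0$ in
$L^2(\Gamma_0)$. The choices $\psi=z_1$ and $\phi=w_1$ then show that
$\|z_1\|_{1,\Omega}\to0$ and $a(w_1,w_1)\to0$. Hence $\Phi\to0$ in $\HH$, and
$\A^{-1}$ is compact. \hfill$\square$

\section{The Main Results}

\subsection{Statement of Results}

The geometric assumptions of \cite{AG} are the following.

\begin{description}
\item[\textsf{(Geometry.1)}] The hard wall $\Gamma_1$ is convex.
\item[\textsf{(Geometry.2)}] For some $x_0\in\R^3$, one has
$(x-x_0)\cdot\nu\le0$ on $\Gamma_1$.
\end{description}

We take \textsf{(Geometry.1)} to mean that $\Omega$ is convex, and that $\Gamma_1$
lies in the zero set of a convex function $\ell\in C^2(\overline\Omega)$ which is
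negative in $\Omega$. This includes the setting of \cite{AG}, where $\Gamma$ is
$C^2$ and $\Gamma_1$ has nonnegative second fundamental form. Indeed, $\Gamma_0$
being flat, $\Omega$ is then convex, and one may take $\ell=p^4-1$, where $p$ is the
Minkowski functional of $\Omega$ about an interior point.

\begin{theorem}\label{US}
With no geometric assumptions, $i\R\subset\rho(\A)$. If \textsf{(Geometry.1)} and
\textsf{(Geometry.2)} hold, then there are $\mathfrak{B}\ge1$ and $C>0$ such that
\begin{equation}\label{res}
\|(i\beta-\A)^{-1}\Phi^*\|_\HH\le C|\beta|^{4}\|\Phi^*\|_\HH
\qquad\text{for }\beta\in\R,\ |\beta|\ge\mathfrak{B},\ \Phi^*\in\HH.
\end{equation}
\end{theorem}

Since $|\beta|^4\le|\beta|^8$, this contains \cite[Theorem 4]{AG}.

\begin{corollary}\label{decay}
Under \textsf{(Geometry.1)} and \textsf{(Geometry.2)},
\[
\|e^{\A t}\Phi_0\|_\HH\le Ct^{-1/4}\|\Phi_0\|_{D(\A)}
\qquad\text{for }t>0,\ \Phi_0\in D(\A).
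\]
\end{corollary}
\textbf{Proof of Corollary \ref{decay}:} Let $A$ generate a bounded semigroup on a
Hilbert space, with $i\R\subset\rho(A)$, and let $s>0$. By \cite[Theorem 2.4]{BT},
$\|(i\beta-A)^{-1}\|=\mathcal{O}(|\beta|^s)$ as $|\beta|\to\infty$ if and only if
$\|e^{At}A^{-1}\|=\mathcal{O}(t^{-1/s})$ as $t\to\infty$. Take $s=4$.
\hfill$\square$

\begin{remark}\label{edge}
\upshape
On $\Gamma_0$ the function $(x-x_0)\cdot\nu$ equals a constant $d$. Under
\textsf{(Geometry.2)}, the divergence theorem gives
\begin{equation}\label{height}
3|\Omega|=\int_\Gamma(x-x_0)\cdot\nu\le d\,|\Gamma_0|,\qquad\text{so that }d>0.
\end{equation}
Therefore $\nu$ jumps across $\partial\Gamma_0$. In particular, no chamber with a
globally $C^2$ boundary, as required in \cite{AG}, actually satisfies
\textsf{(Geometry.2)}. Our proof does not exploit this conflict: it reads the same
whether or not $\Gamma$ is smooth across $\partial\Gamma_0$. We admit Lipschitz
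boundaries so that \eqref{res} applies to the shallow chambers which the
assumptions are meant to describe. An example is the spherical cap
$\{x_3>0,\ |x+\tau e_3|<1\}$ with $0<\tau<1$, for which one can take
$\ell=|x+\tau e_3|^2-1$ and $x_0=(\tau^{-1}-\tau)e_3$.
\end{remark}

\subsection{Relevant Literature and Further Remarks}

Lasiecka and Lebiedzik \cite{LL1,LL2} stabilized structural acoustic systems with a
thermoelastic wall by adding boundary feedback. The closest work to ours is
\cite{AG}, which treats the system without feedback and from which we take the
overall plan: bound the temperature, then the acoustic trace on $\Gamma_0$, and then
the acoustic energy. We know of no other proof of its main theorem.

The proof in \cite{AG} imports two results from \cite{AG0}. One is an estimate of
the acoustic energy, which rests on a vector field from earlier work and leaves the
tangential derivative on $\Gamma_0$ on the right hand side. The other is a
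pseudodifferential bound for that derivative, modelled on \cite{LT}. The plate is
handled by the operator multiplier $(-\Delta_D)^{-1}\theta$ of \cite{AL}, followed by
interpolation in negative Sobolev spaces. The imaginary spectrum is excluded by
treating the point, residual and continuous spectra separately.

None of these results is used here. Lemma \ref{rellich} replaces both estimates
from \cite{AG0}. For the plate, the heat equation expresses $\Delta w_2$ in terms of
$\theta$, and we substitute this in the plate equation, tested against a compactly
supported function that varies at the scale $1/|\beta|$. No boundary terms arise,
and working at this scale is what improves the exponent. For the spectrum,
compactness of the resolvent (already noted in \cite{AG}) leaves only eigenvalues
to consider.

Several of our ingredients are classical. The multiplier identity goes back to
Rellich \cite{Rel} and Morawetz \cite{Mor}. The use of $h\cdot\nu>0$ to absorb
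tangential derivatives is familiar from boundary stabilization \cite{KZ} and from
the Helmholtz impedance problem \cite{Mel}. The idea of bending the radial field so
that it becomes tangent to a convex Neumann wall comes from Lasiecka, Triggiani and
Zhang \cite{LTZ} and from the work of Lasiecka and Lebiedzik. Lemma \ref{field} is
an explicit version of that construction. It uses the exponential convexification
common in Carleman estimates, and it secures the further property $h\cdot\nu>0$ on
$\overline\Gamma_0$. An abstract approach to resolvent bounds for boundary-coupled
systems, which we do not need, is developed in \cite{NPS}.

Apart from textbook facts, the proof of Theorem \ref{US} quotes only the following
regularity theorem \cite[Theorem 3.2.1.3]{Gr}:
\begin{quote}
(G) \emph{If $\Omega$ is bounded, open and convex, and $f\in L^2(\Omega)$, then the
weak solution of $-\Delta u+u=f$ in $\Omega$, $\partial_\nu u=0$ on $\Gamma$, belongs
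to $H^2(\Omega)$.}
\end{quote}
It serves only to justify an integration by parts. We do not claim that the
exponent $4$ is optimal.

\section{Associated Spectral Analysis}

\begin{theorem}\label{spec}
One has $i\R\subset\rho(\A)$.
\end{theorem}
\textbf{Proof of Theorem \ref{spec}:} By Theorem \ref{WP}, the spectrum of $\A$
consists of nonzero eigenvalues. Suppose that $\A\Phi=i\beta\Phi$ with
$\beta\in\R\setminus\{0\}$. Then $\theta=0$ by \eqref{diss}, and so $\Delta w_2=0$ by
\eqref{r4}. Since $w_2\in H^1_0(\Gamma_0)$, we get $w_2=0$, and hence $w_1=0$. Now
\eqref{r3} shows that $z_2=i\beta z_1$ vanishes on $\Gamma_0$.

Let $B$ be a small ball centred on $\Gamma_0$, and extend $z_1$ by zero to
$\Omega\cup B$. The extension is in $H^1$, and by \eqref{r2} it solves
$-\Delta z_1+(1-\beta^2)z_1=0$ weakly. It is therefore real analytic in the
connected set $\Omega\cup B$. As it vanishes in half of $B$, it vanishes
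identically. Thus $\Phi=0$. \hfill$\square$

\section{Proof of Theorem \ref{US}}

It remains to prove \eqref{res}. Assume \textsf{(Geometry.1)} and
\textsf{(Geometry.2)}, let $(i\beta-\A)\Phi=\Phi^*$, and put
\[
k=|\beta|\ge1,\qquad M=\|\Phi\|_\HH^{1/2}\|\Phi^*\|_\HH^{1/2}+\|\Phi^*\|_\HH.
\]
We shall show that $\|\Phi\|_\HH\le Ck^2M$ for large $k$.

\medskip
\emph{Step I (The temperature).} By \eqref{diss},
$b(\theta,\theta)=\Rea(\Phi^*,\Phi)_\HH\le M^2$. Hence
\begin{equation}\label{theta}
\|\theta\|_1\le M.
\end{equation}

\medskip
\emph{Step II (The wave component).} Call a real vector field
$h\in C^1(\overline\Omega;\R^3)$ \emph{expanding} if $Dh(x)\xi\cdot\xi>0$ for all
$x\in\overline\Omega$ and $\xi\in\R^3\setminus\{0\}$. By compactness, this positivity
is uniform.

\begin{lemma}\label{field}
There is an expanding field $h$ with $h\cdot\nu=0$ on $\Gamma_1$ and $h\cdot\nu_0>0$
on $\overline\Gamma_0$.
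\end{lemma}
\textbf{Proof of Lemma \ref{field}:} We use the following observation twice. Let
$\omega\in C^2(\overline\Omega)$ be convex and nonpositive, let
$\kappa\in C^1(\overline\Omega)$ be positive, and put
$F=\kappa e^{s\omega}\nabla\omega$ with $s>0$. Completing the square gives
\[
DF\,\xi\cdot\xi=e^{s\omega}\Big[\kappa\,D^2\omega\,\xi\cdot\xi
+s\kappa(\nabla\omega\cdot\xi)^2+(\nabla\kappa\cdot\xi)(\nabla\omega\cdot\xi)\Big]
\ge-\frac{|\nabla\kappa|^2}{4s\kappa}\,|\xi|^2.
\]
So \emph{an expanding field remains expanding when $F$ is added to it, provided
that $s$ is large.}

Since $\Omega$ is convex, it lies in $\{x_3>0\}$. If $\ell(x)=0$, then convexity of
$\ell$ gives
\begin{equation}\label{support}
\nabla\ell(x)\cdot(y-x)\le\ell(y)<0\qquad\text{for all }y\in\Omega.
\end{equation}
Consequently
\[
n=\frac{\nabla\ell}{\sqrt{|\nabla\ell|^2+\ell^2}}
\]
is a $C^1$ field on $\overline\Omega$, with $|n|\le1$, and $n=\nu$ on $\Gamma_1$. Set
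$c=n\cdot\nu_0\ge-1$. If $c(x)=-1$, then $\ell(x)=0$ and $n(x)=e_3$, which forces
$x_3>0$ by \eqref{support}. Hence $1+c+x_3>0$ on $\overline\Omega$.

Let $v=x-x_0-\varepsilon n$ with $\varepsilon>0$ small. Then $v$ is expanding,
$v\cdot\nu_0\ge d-\varepsilon>0$ on $\overline\Gamma_0$ by \eqref{height}, and
$v\cdot n\le-\varepsilon$ on $\Gamma_1$. Composing $-v\cdot n$ with a smooth positive
function that is the identity on $[\varepsilon,\infty)$, we obtain a positive
$\sigma\in C^1(\overline\Omega)$ with $\sigma=-v\cdot n$ on $\Gamma_1$. Define
\[
m_0=\frac{\sigma}{1+c+x_3},\qquad m_1=\sigma-c\,m_0e^{-s_0x_3},\qquad
h=v+m_0e^{-s_0x_3}\nu_0+m_1e^{s_1\ell}n.
\]
Both coefficients are positive on $\overline\Omega$, because
\[
m_1=m_0\big(1+x_3+c(1-e^{-s_0x_3})\big)\ge m_0\big(x_3+e^{-s_0x_3}\big).
\]
We apply the observation first with $\omega=-x_3$, to fix $s_0$, and then with
$\omega=\ell$, to fix $s_1$. This makes $h$ expanding. On $\Gamma_1$ we have $\ell=0$
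and $|n|=1$, so
\[
h\cdot\nu=-\sigma+c\,m_0e^{-s_0x_3}+m_1=0.
\]
On $\overline\Gamma_0$ we have $m_1=m_0$, so
$h\cdot\nu_0=v\cdot\nu_0+m_0(1+ce^{s_1\ell})\ge v\cdot\nu_0>0$. \hfill$\square$

\begin{lemma}\label{rellich}
There is $\mathfrak{B}\ge1$ with the following property. Let $k\ge\mathfrak{B}$,
$f\in L^2(\Omega)$ and $g\in L^2(\Gamma_0)$, and let $u\in H^1(\Omega)$ be a weak
solution of
\[
-\Delta u+u-k^2u=f\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\Gamma_1,
\qquad \partial_\nu u=g\ \text{ on }\Gamma_0.
\]
Then $u|_{\Gamma_0}\in H^1(\Gamma_0)$, and
\begin{equation}\label{obs}
\|u\|_{1,\Omega}+k\|u\|_\Omega+\|u\|_{1,\Gamma_0}
\le C\big(k\|u\|_{\Gamma_0}+\|g\|_{\Gamma_0}+\|f\|_\Omega\big).
\end{equation}
\end{lemma}
\textbf{Proof of Lemma \ref{rellich}:} Scale the field of Lemma \ref{field} so that
$Dh\,\xi\cdot\xi\ge|\xi|^2$. Since $\dv h$ is continuous, there is a real polynomial
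$q$ with $\frac12\le\dv h-q\le\frac32$ on $\overline\Omega$. Put
$Qu=2h\cdot\nabla u+qu$.

Suppose first that $u\in H^2(\Omega)$. The divergence theorem, applied to
$\Rea(\overline{Qu}\,\nabla u)+(k^2|u|^2-|\nabla u|^2)h$, gives
\begin{align*}
&\int_\Omega\Big[2\Rea(Dh\,\nabla u\cdot\nabla\bar u)
+(\dv h-q)\big(k^2|u|^2-|\nabla u|^2\big)\Big]
+\int_\Gamma h\cdot\nu\,\big(|\nabla u|^2-k^2|u|^2\big)\\
&\qquad=\Rea\int_\Gamma\partial_\nu u\,\overline{Qu}
-\Rea\int_\Omega\Big[(\Delta u+k^2u)\,\overline{Qu}
+\bar u\,\nabla q\cdot\nabla u\Big].
\end{align*}
(The identity holds for smooth $u$, and so on $H^2(\Omega)$ by density.) The first
integrand is at least $\frac12(|\nabla u|^2+k^2|u|^2)$. The boundary integrands vanish
on $\Gamma_1$, and $h\cdot\nu$ has a positive lower bound on $\Gamma_0$. Since
$\Delta u+k^2u=u-f$, we obtain
\begin{align*}
&\|\nabla u\|_\Omega^2+k^2\|u\|_\Omega^2+\|\nabla u\|_{\Gamma_0}^2\\
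&\qquad\le C\Big[k^2\|u\|_{\Gamma_0}^2
+\|g\|_{\Gamma_0}\big(\|\nabla u\|_{\Gamma_0}+\|u\|_{\Gamma_0}\big)
+\big(\|f\|_\Omega+\|u\|_\Omega\big)\|u\|_{1,\Omega}\Big],
\end{align*}
where $\nabla u$ is the full gradient. Young's inequality yields \eqref{obs} for
large $k$.

In general, take $g_j\in C_c^\infty(\Gamma_0)$ with $g_j\to g$ in $L^2(\Gamma_0)$. Let
$u_j\in H^1(\Omega)$ solve $-\Delta u_j+u_j=f+k^2u$, with Neumann data $g_j$ on
$\Gamma_0$ and $0$ on $\Gamma_1$. Then $u_j\to u$ in $H^1(\Omega)$. The smooth function
$-x_3\chi(x_3)g_j(x_1,x_2)$ has the same Neumann data as $u_j$, if $\chi$ is a cutoff
of small support that equals $1$ near $0$. Subtracting it and using (G), we see that
$u_j\in H^2(\Omega)$. So \eqref{obs} holds for $u_j$, with data $f+k^2(u-u_j)$ and
$g_j$. Let $j\to\infty$ and use weak lower semicontinuity in $H^1(\Gamma_0)$.
\hfill$\square$

\medskip
\emph{Step III (The thermoelastic component).} By \eqref{r4} and \eqref{theta},
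\begin{equation}\label{heat}
|(\Delta w_2,\eta)|\le CM\big(k\|\eta\|+\|\eta\|_1\big)
\qquad\text{for all }\eta\in H^1(\Gamma_0).
\end{equation}
The choice $\eta=w_2\in H_0^1(\Gamma_0)$ and Poincar\'e's inequality give
\begin{equation}\label{w2}
\|w_2\|_1\le CkM.
\end{equation}
Now let $\phi\in C_c^\infty(\Gamma_0)$. Then $a(w_1,\phi)=(\Delta w_1,\Delta\phi)$, so
that \eqref{r3} and \eqref{r1} give
\begin{align*}
-i\beta(z_1,\phi)={}&\frac1{i\beta}(\Delta w_2+\Delta w_1^*,\Delta\phi)
-i\beta\gamma(\Delta w_2,\phi)+i\beta(w_2,\phi)\\
&+\alpha(\theta,\Delta\phi)-(z_1^*,\phi)-(w_2^*,\phi)_\gamma.
\end{align*}
We apply \eqref{heat} with $\eta=\Delta\phi$ and with $\eta=\phi$, and we apply
\eqref{w2} to $(w_2,\phi)$. The remaining terms are at most $CM\|\phi\|_2$. Thus
\begin{equation}\label{weak}
k\,|(z_1,\phi)|\le Ck^2M\sum_{j=0}^{3}k^{-j}\|\phi\|_j
\qquad\text{for all }\phi\in C_c^\infty(\Gamma_0).
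\end{equation}

\medskip
\emph{Step IV (The trace of $z_1$ on $\Gamma_0$).} We shall take for $\phi$ a
mollification of this trace.

\begin{lemma}\label{moll}
For $y\in H^1(\Gamma_0)$ and $0<\delta\le1$, there is $\phi\in C_c^\infty(\Gamma_0)$ with
\[
\|\phi\|_j\le C\delta^{-j}\|y\|\quad(0\le j\le3),\qquad
\|y-\phi\|\le\tfrac12\|y\|+C\delta\|y\|_1.
\]
\end{lemma}
\textbf{Proof of Lemma \ref{moll}:} Let $S_r$ be the set of points of $\Gamma_0$ at
distance less than $r$ from $\partial\Gamma_0$. In a Lipschitz chart, integrate the
one dimensional inequality $\sup|y|^2\le C\|y\|_{L^2}\|y\|_{H^1}$ over parallel
segments transverse to $\partial\Gamma_0$. This gives the usual strip estimate
$\|y\|_{S_r}^2\le Cr\|y\|\,\|y\|_1$.

Let $J_\delta$ be a standard mollifier supported in the disc of radius $\delta$, and
set $\phi=J_\delta*(y\mathbf{1}_{\Gamma_0\setminus S_{2\delta}})$. Then
$\phi\in C_c^\infty(\Gamma_0)$, and the bounds on $\|\phi\|_j$ are immediate. On
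$\Gamma_0\setminus S_{3\delta}$ we have $\phi=J_\delta*y$, while
$\|\phi\|_{S_{3\delta}}\le\|y\|_{S_{4\delta}}$. Therefore
\[
\|y-\phi\|\le\delta\|\nabla y\|+2\|y\|_{S_{4\delta}}
\le\delta\|y\|_1+C\big(\delta\|y\|\,\|y\|_1\big)^{1/2},
\]
and Young's inequality completes the proof. \hfill$\square$

\medskip
From now on $k\ge\mathfrak{B}$. By \eqref{r1} and \eqref{r2}, Lemma \ref{rellich}
applies to $u=z_1$, with $f=z_2^*+i\beta z_1^*$ and $g=w_2$. So $y=z_1|_{\Gamma_0}$ lies
in $H^1(\Gamma_0)$ and, in view of \eqref{w2},
\begin{equation}\label{z1}
\|z_1\|_{1,\Omega}+k\|z_1\|_\Omega+\|y\|_1\le C\big(k\|y\|+kM\big).
\end{equation}
Take $\phi$ from Lemma \ref{moll} with $\delta=\epsilon/k$, where $0<\epsilon\le1$. By
\eqref{weak},
\begin{align*}
k\|y\|^2&\le k|(y,\phi)|+k\|y\|\,\|y-\phi\|\\
&\le\Big(C\epsilon^{-3}k^2M+\tfrac12k\|y\|+C\epsilon\|y\|_1\Big)\|y\|.
\end{align*}
Hence $k\|y\|\le C\epsilon^{-3}k^2M+C\epsilon\|y\|_1$. We bound $\|y\|_1$ by \eqref{z1}
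and fix $\epsilon$ small, independently of $k$. The result is
\begin{equation}\label{trace}
k\|y\|\le Ck^2M.
\end{equation}

\medskip
\emph{Step V (Conclusion).} From \eqref{z1}, \eqref{trace} and \eqref{r1},
\[
\|z_1\|_{1,\Omega}+\|z_2\|_\Omega+\|z_2\|_{\Gamma_0}\le Ck^2M.
\]
The choice $\phi=w_1$ in \eqref{r3}, together with \eqref{theta} and \eqref{w2}, then
gives
\[
\|w_1\|_2\le C\big(k\|w_2\|_1+\|\theta\|+\|z_2\|_{\Gamma_0}+\|\Phi^*\|_\HH\big)
\le Ck^2M.
\]
The components $\theta$ and $w_2$ were bounded in \eqref{theta} and \eqref{w2}.
Altogether,
\[
\|\Phi\|_\HH\le Ck^2M\le\tfrac12\|\Phi\|_\HH+Ck^4\|\Phi^*\|_\HH,
\]
which is \eqref{res}. With Theorem \ref{spec}, this proves Theorem \ref{US}.
\hfill$\square$

\end{document}
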